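\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Laplacian eigenvalues and the collapsibility\\ of non-cover complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Kim and Park proved that the non-cover complex of an $n$-vertex graph $G$ without isolated vertices is $(n-i\gamma(G)-1)$-collapsible, where $i\gamma$ is the independence domination number. We replace $i\gamma$ by a parameter $\kappa$ that is at least as large as $i\gamma$, the edgewise domination number, the vector domination number of Aharoni, Berger and Meshulam, and Lew's Laplacian eigenvalue parameter. There are connected graphs on which all four are at most $2$, while $\kappa$ is arbitrarily large and our bound is exact. We also show that the $(\kappa-1)$-skeleton of the independence complex is vertex decomposable. Consequently, the spectral connectivity theorems of Aharoni--Berger--Meshulam and of Lew, which were proved for real homology by Hodge theory, hold for homotopy groups and for homology with arbitrary coefficients. The main step is a lemma that moves a vertex weighting until one weight vanishes, preserving the total weight and not increasing the sum of the $k$ largest Laplacian eigenvalues.
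\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph on a set $V$ of $n$ vertices. For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbor in $S$, and let $N[S]=S\cup N(S)$. We say that $S$ \emph{dominates} $U$ if $U\subseteq N(S)$. The \emph{independence complex} $\I(G)$ consists of the independent sets of $G$. Its Alexander dual is the \emph{non-cover complex}
\[
\NC(G)=\{W\subseteq V: V\setminus W\text{ contains an edge of }G\}.
\]

A face of a simplicial complex is \emph{free} if it lies in a unique facet. An \emph{elementary $d$-collapse} deletes all faces containing a given free face of size at most $d$. A complex is \emph{$d$-collapsible} if a sequence of elementary $d$-collapses reduces it to the void complex, which has no faces. In particular, the void complex is $d$-collapsible for every integer $d$. A $d$-collapsible complex is \emph{$d$-Leray}: its induced subcomplexes have no reduced homology in dimensions $\ge d$ \cite{We}. The converse is false \cite{MT}.

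\subsection{Previous results}

In this subsection $G$ has no isolated vertices.

\paragraph{Collapsibility.}
Let $i\gamma(G)$ be the maximum, over independent sets $U$, of the minimum size of a set dominating $U$. Answering a question of Aharoni, Choi, Kim and Park \cite{CKP} proved that
\begin{equation}\label{eq:CKP}
\NC(G)\text{ is $(n-i\gamma(G)-1)$-collapsible.}
\end{equation}
Santhanam, Shukla and Singh \cite{SSS} extended this to hypergraphs. For general graphs, \eqref{eq:CKP} is the best explicit collapsibility bound that we know of in the literature.

\paragraph{Leray numbers.}
The \emph{edgewise domination number} $\eps(G)$ is the least number of edges whose endpoints dominate $V$. It is at least half the total domination number. Dao and Schweig \cite{DS} proved, in the language of projective dimension, that $\NC(G)$ is $(n-\eps(G)-1)$-Leray. Kim and Kim \cite{KK} proved Leray bounds of this kind for hypergraphs.

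\paragraph{Real homology.}
A \emph{weighting} is a function $w\colon V\to\R_{\ge0}$, and $w(S)=\sum_{v\in S}w_v$. The weighted Laplacian $L(G,w)$ is the symmetric matrix defined by
\begin{equation}\label{eq:form}
x^{T}L(G,w)\,x=\sum_{uv\in E(G)}\bigl(\sqrt{w_u}\,x_v-\sqrt{w_v}\,x_u\bigr)^2 .
\end{equation}
Its $(v,v)$ entry is $w(N(v))$. For $u\ne v$, its $(u,v)$ entry is $-\sqrt{w_uw_v}$ if $uv$ is an edge, and $0$ otherwise. For $w=\one$ it is the usual Laplacian. Let $s_k(G,w)$ be the sum of its $k$ largest eigenvalues (all of them if $k>n$), and put
\[
\ell(G)=\max_{w}\ \min\{k\ge0: s_k(G,w)\ge w(V)\}.
\]

Aharoni, Berger and Meshulam \cite{ABM} proved that $\tilde H_i(\I(G);\R)=0$ for $i\le\lceil n/\lambda_{\max}(G)\rceil-2$, where $\lambda_{\max}(G)$ is the largest eigenvalue of the usual Laplacian. They proved the same for $i\le\lceil\Gamma(G)\rceil-2$, where $\Gamma$ is their vector domination number (see Section~\ref{sec:compare}). Lew \cite[Corollary 1.5]{Lew} extended both results to
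\begin{equation}\label{eq:Lew}
\tilde H_i(\I(G);\R)=0\qquad\text{for } i\le \ell(G)-2 .
\end{equation}
These proofs use Hodge theory. They do not control torsion, fundamental groups or collapsibility.

\subsection{New results}

For a graph $F$, put
\[
\rho(F)=\max\{\ell(F),\eps(F)\},
\]
with $\rho(F)=0$ if $F$ has no vertices and $\rho(F)=\infty$ if $F$ has an isolated vertex. For any graph $G$, define
\[
\kappa(G)=\max_{U\subseteq V}\ \min_{S\in\I(G)}\Bigl(|S|+\rho\bigl(G[U\setminus N[S]]\bigr)\Bigr).
\]
This is finite, since $S$ may be a maximal independent set. In the definition of $i\gamma$, the target set $U$ is independent and must be dominated completely. Here $U$ is arbitrary, and the part of $U$ that $S$ misses is charged according to $\rho$.

\begin{thm}\label{thm:main}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] $\NC(G)$ is $(n-\kappa(G)-1)$-collapsible.
\item[(b)] The $(\kappa(G)-1)$-skeleton of $\I(G)$ is pure of dimension $\kappa(G)-1$ and vertex decomposable.
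\item[(c)] If $n\ge1$ and $G$ has no isolated vertices, then
\[
\kappa(G)\ge\max\{i\gamma(G),\,\eps(G),\,\ell(G)\}
\quad\text{and}\quad
\ell(G)\ge\max\{\Gamma(G),\,n/\lambda_{\max}(G)\}.
\]
\end{enumerate}
\end{thm}

Thus Theorem~\ref{thm:main} implies all the results on graphs listed above. Its main new content is spectral: \emph{if $G$ has no isolated vertices and $s_k(G,w)<w(V)$ for some weighting $w$, then $\NC(G)$ is $(n-k-2)$-collapsible.}

The improvement can be arbitrarily large. For each $k\ge2$, Proposition~\ref{prop:examples} gives two connected graphs with $\kappa=k$ for which (a) is best possible. In the first, $i\gamma=\eps=1$ and $\ell\le2$, so the theorem improves on \eqref{eq:Lew} even for real homology. In the second, $i\gamma=1$, $\eps\le\lceil k/2\rceil$ and $\ell=k$, so the spectral bound alone is exact and beats both domination bounds.

\begin{cor}\label{cor:top}
\begin{enumerate}
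\item[(a)] If $s_k(G,w)<w(V)$, then $\I(G)$ is homotopically $(k-1)$-connected.
\item[(b)] If the second smallest Laplacian eigenvalue of an $n$-vertex graph exceeds $\frac{k}{k+1}n$, then its clique complex is homotopically $k$-connected.
\item[(c)] Over every field $K$, the quotient of $K[x_v:v\in V]$ by the edge ideal of $G$ has projective dimension at most $n-\kappa(G)$.
\end{enumerate}
\end{cor}

Parts (a) and (b) are the homotopy versions of \eqref{eq:Lew} and of \cite[Theorem 1.2]{ABM}. They strengthen the vanishing theorems of \cite{ABM,Lew}. We make no claim about the estimates on higher Laplacian eigenvalues and Betti numbers in those papers.

The method also applies to a hypergraph $H$ with nonempty edges. Here $\I(H)$ consists of the sets containing no edge, and $\NC(H)$ consists of the sets whose complement contains an edge.

\begin{thm}\label{thm:hyper}
Let $H$ be a hypergraph and $G$ a graph on the same $n$-element set $V$, and let $U\subseteq V$. Suppose that for every edge $e$ of $H$, each vertex of $e\cap U$ has a $G$-neighbor in $e$. Then $\NC(H)$ is $(n-k-1)$-collapsible, where
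\[
k=\min_{S\in\I(H)}\Bigl(|S|+\rho\bigl(G[U\setminus N_G[S]]\bigr)\Bigr).
\]
\end{thm}

This contains the hypergraph theorem of \cite{SSS}; see Section~\ref{sec:conseq}.

\section{Vertex decomposable skeleta}

This section collects standard tools, with proofs. A complex \emph{on} $V$ is a family of subsets of $V$ closed under taking subsets. An element $v\in V$ is a \emph{vertex} of $\Delta$ if $\{v\}\in\Delta$. Write
\begin{gather*}
\Delta-v=\{\sigma\in\Delta:v\notin\sigma\},\qquad
\Delta/v=\{\sigma\in\Delta-v:\sigma\cup\{v\}\in\Delta\},\\
D_V(\Delta)=\{W\subseteq V:V\setminus W\notin\Delta\}
\end{gather*}
for the deletion, the link and the Alexander dual. A \emph{simplex} is a complex $2^F$, where $F=\emptyset$ is allowed. A pure complex is \emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link and deletion are pure and vertex decomposable.

For a nonvoid complex $\Delta$, define $\vd(\Delta)$ recursively. Put $\vd(2^F)=|F|$. If $\Delta$ is not a simplex, put
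\[
\vd(\Delta)=\max_{v\text{ a vertex of }\Delta}\ \min\{\vd(\Delta-v),\ 1+\vd(\Delta/v)\}.
\]
This is a numerical form of the property $\mathtt{VD}_k$ of Engstr\"om and Nor\'en \cite{EN}, which follows Ziegler \cite{Zi}. The recursion is Alexander dual to the one behind the theta-number of B{\i}y{\i}ko\u{g}lu and Civan \cite{BC}. Our task is to bound $\vd$ explicitly, which requires a rule for choosing $v$.

\begin{lem}\label{lem:rules}
Let $v$ be a vertex of $\Delta$.
\begin{enumerate}
\item[(a)] $\vd(\Delta)\ge\min\{\vd(\Delta-v),\,1+\vd(\Delta/v)\}$.
\item[(b)] If $\Delta$ is a cone with apex $v$, then $\vd(\Delta)\ge1+\vd(\Delta/v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear for a simplex, and otherwise (a) holds by definition. For (b), use induction on the number of vertices. If $B=\Delta/v$ is not a simplex, let $u$ attain the maximum in the definition of $\vd(B)$. The complexes $\Delta-u$ and $\Delta/u$ are cones with apex $v$ over $B-u$ and $B/u$. By (a) and induction,
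\[
\vd(\Delta)\ge\min\{1+\vd(B-u),\,2+\vd(B/u)\}=1+\vd(B).\qedhere
\]
\end{proof}

The next lemma uses Tancer's link--deletion argument \cite{Ta}. Compare also \cite{EN} and \cite[Section 5.1]{BF}.

\begin{lem}\label{lem:dual}
Let $\Delta$ be a nonvoid complex on an $n$-element set $V$, and let $0\le k\le\vd(\Delta)$. Then $X=D_V(\Delta)$ is $(n-k-1)$-collapsible, and $\Sigma=\{\sigma\in\Delta:|\sigma|\le k\}$ is pure of dimension $k-1$ and vertex decomposable.
\end{lem}

\begin{proof}
We use induction on $n$. If $k=0$, then $\Sigma=\{\emptyset\}$. Also $V\notin X$, so deleting facets one at a time shows that $X$ is $(n-1)$-collapsible.

If $\Delta=2^F$ with $|F|=k$, then $\Sigma$ is a simplex and $X=\{W:V\setminus F\not\subseteq W\}$. Collapse the proper subsets $\tau$ of $V\setminus F$ in order of nonincreasing size. Each has size at most $n-k-1$, and at its turn it lies in the unique facet $\tau\cup F$.

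In every other case there is a vertex $v$ with $\vd(\Delta-v)\ge k$ and $\vd(\Delta/v)\ge k-1$. (In a simplex with more than $k$ vertices, any vertex will do.) By induction, $\Sigma-v$ and $\Sigma/v$ are vertex decomposable and pure of dimensions $k-1$ and $k-2$. Hence $\Sigma$ is pure of dimension $k-1$ and vertex decomposable. Moreover,
\[
X/v=D_{V\setminus\{v\}}(\Delta-v),\qquad X-v=D_{V\setminus\{v\}}(\Delta/v).
\]
By induction, $X/v$ is $(n-k-2)$-collapsible and $X-v$ is $(n-k-1)$-collapsible. Adding $v$ to each free face in a collapsing sequence for $X/v$ gives a sequence of elementary $(n-k-1)$-collapses from $X$ to $X-v$. We then collapse $X-v$.
\end{proof}

\section{Moving weight off a vertex}

For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. By Ky Fan's principle, the sum of the $k$ largest eigenvalues of a symmetric $n\times n$ matrix $A$ is the maximum of $\tr(\Pi A)$ over the orthogonal projections $\Pi$ of rank $\min\{k,n\}$. This sum is therefore convex in $A$, monotone under $\preceq$, and invariant under orthogonal conjugation.

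\begin{lem}\label{lem:zero}
If $w'$ is obtained from $w$ by setting some weights to zero, then $s_k(G,w')\le s_k(G,w)$.
\end{lem}

\begin{proof}
It suffices to treat a single vertex $v$. Let $L=L(G,w)$, and let $J$ be the diagonal matrix with entry $-1$ at $v$ and $1$ elsewhere. The matrix $\frac12(L+JLJ)-L(G,w')$ is diagonal, with entries $w_v$ on $N(v)$ and $0$ elsewhere. So $L(G,w')\preceq\frac12(L+JLJ)$, and the three properties above give the claim.
\end{proof}

Setting a weight to zero loses total weight. The following lemma, which is the key to the paper, makes some weight zero with no such loss.

\begin{lem}[Shifting lemma]\label{lem:shift}
Let $G$ have no isolated vertices, let $w$ be a strictly positive weighting, and let $k\ge0$ satisfy $s_k(G,w)<w(V)$. Then there is a weighting $z$ such that
\[
z_v=0\ \text{ for some }v\in V,\qquad z(V)=w(V),\qquad s_k(G,z)\le s_k(G,w).
\]
\end{lem}

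\begin{proof}
Let $L=L(G,w)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$. Since
\[
\tr L=\sum_{v}\deg(v)\,w_v\ge w(V)>s_k(G,w),
\]
we have $k<n$ and $t:=\lambda_{k+1}>0$.

\emph{Step 1: a segment of weightings.}
Let $A$ be the adjacency matrix of $G$, and put
\[
M=A+\diag\left(\frac{t-w(N(v))}{w_v}\right)_{v\in V}.
\]
Then $M$ is symmetric and $Mw=t\one$. For every weighting $z$ with $Mz=t\one$, writing $Z=\diag(z)$, we have
\begin{equation}\label{eq:factor}
Z^{1/2}MZ^{1/2}=tI-L(G,z).
\end{equation}
Indeed, the off-diagonal entries on both sides are $\sqrt{z_uz_v}\,A_{uv}$. The diagonal entries agree because $(Mz)_v=t$ says that $M_{vv}z_v=t-z(N(v))$.

Apply \eqref{eq:factor} with $z=w$. Since $t$ is an eigenvalue of $L$ and $W=\diag(w)$ is invertible, $M$ is singular. Choose $y\ne0$ with $My=0$. Then
\[
t\sum_v y_v=y^TMw=0,
\]
so the entries of $y$ sum to zero, and $y$ has entries of both signs. Hence the set of real $\theta$ for which $z^\theta=w+\theta y$ is nonnegative is a compact interval $[a,b]$ with $a<0<b$. For all $\theta\in[a,b]$ we have $Mz^\theta=t\one$ and $z^\theta(V)=w(V)$. Each of $z^a$ and $z^b$ has a zero entry.

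\emph{Step 2: an affine upper bound on the segment.}
Let $P$ be the positive part of $L-tI$. Thus $P$ has the same eigenvectors as $L$, with eigenvalues $\max\{\lambda_i-t,0\}$. We have
\[
P\succeq0,\qquad P+tI-L\succeq0,\qquad \tr P=s_k(G,w)-kt .
\]
Put $Y=W^{-1/2}PW^{-1/2}\succeq0$. By \eqref{eq:factor} for $w$,
\[
Y+M=W^{-1/2}(P+tI-L)W^{-1/2}\succeq0 .
\]
Now let $\theta\in[a,b]$ and $Z=\diag(z^\theta)$. Multiplying on both sides by $Z^{1/2}$ and using \eqref{eq:factor} for $z^\theta$ gives
\[
L(G,z^\theta)\preceq tI+Z^{1/2}YZ^{1/2}.
\]
Since $Z^{1/2}YZ^{1/2}\succeq0$, it follows that
\[
s_k(G,z^\theta)\le kt+\tr\bigl(Z^{1/2}YZ^{1/2}\bigr)=kt+\sum_v z^\theta_v\,Y_{vv}=:f(\theta).
\]
The function $f$ is affine, and $f(0)=kt+\tr P=s_k(G,w)$. So $f(a)\le f(0)$ or $f(b)\le f(0)$, and the corresponding weighting $z^a$ or $z^b$ is as required.
\end{proof}

The pair $(t,P)$ is the usual dual certificate for a sum of largest eigenvalues \cite{OW}. Moving along a kernel vector is the familiar step from the proof of Carath\'eodory's theorem. Identity \eqref{eq:factor} is what allows one certificate to serve along the whole segment.

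\section{The decomposition theorems}

Let $G$ be a graph on $V$, let $\Delta$ be a nonvoid complex on $V$, and let $U\subseteq V$. Call $(\Delta,U)$ \emph{admissible} for $G$ if
\[
u\in U,\quad \sigma\in\Delta,\quad \sigma\cap N(u)=\emptyset
\qquad\Longrightarrow\qquad \sigma\cup\{u\}\in\Delta .
\]
A similar condition on monomial ideals appears in \cite{FHM}. The pair $(\I(G),U)$ is admissible for every $U$. An admissible pair $(\Delta,U)$ has the following properties.

\begin{enumerate}
\item[(A1)] Every element of $U$ is a vertex of $\Delta$, and $(\Delta,U')$ is admissible for all $U'\subseteq U$.
\item[(A2)] The pair $(\Delta-v,\,U\setminus\{v\})$ is admissible for all $v\in V$. The pair $(\Delta/v,\,U\setminus N[v])$ is admissible for all vertices $v$ of $\Delta$.
\item[(A3)] If $u\in U$ and no neighbor of $u$ is a vertex of $\Delta$, then $\Delta$ is a cone with apex $u$. Hence $\vd(\Delta)\ge1+\vd(\Delta/u)$ by Lemma~\ref{lem:rules}(b).
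\item[(A4)] If $V'\subseteq V$ contains all vertices of $\Delta$, then $(\Delta,U)$ is admissible for $G[V']$.
\end{enumerate}

For the link in (A2), let $u\in U\setminus N[v]$ and let $\sigma\in\Delta/v$ avoid $N(u)$. Then the face $\sigma\cup\{v\}$ also avoids $N(u)$, so $\sigma\cup\{v,u\}\in\Delta$. The other statements are immediate from the definition.

\begin{thm}\label{thm:spectral}
Let $w$ be a weighting of $G$ with support $U$. Suppose that no vertex of $U$ is isolated in $G$ and that $(\Delta,U)$ is admissible. If $k\ge0$ and $s_k(G,w)<w(V)$, then $\vd(\Delta)\ge k+1$.
\end{thm}

\begin{proof}
We use induction on $|V|$. The hypothesis fails when $V=\emptyset$, so there is nothing to prove in that case. If $U=V$, replace $w$ by the weighting given by Lemma~\ref{lem:shift}. The support shrinks, so all hypotheses still hold. We may therefore assume that $w_v=0$ for some $v\in V$.

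Put $V'=V\setminus\{v\}$ and $G'=G[V']$. Let $w'$ be the restriction of $w$ to $V'$, and obtain $w''$ from $w'$ by setting the weights on $N(v)$ to zero. Since $w_v=0$, the matrix $L(G,w)$ is the direct sum of $L(G',w')$ and the $1\times1$ matrix with entry $w(N(v))$. Hence
\begin{equation}\label{eq:del}
s_k(G',w')\le s_k(G,w)<w'(V').
\end{equation}
If $k\ge1$, then the same decomposition and Lemma~\ref{lem:zero} give
\begin{equation}\label{eq:link}
s_{k-1}(G',w'')\le s_{k-1}(G',w')\le s_k(G,w)-w(N(v))<w''(V').
\end{equation}
The support of $w''$ is $U\setminus N(v)$, and none of its vertices is isolated in $G'$. So \eqref{eq:link}, (A4) and induction give the following statement, which is trivial for $k=0$:
\begin{equation}\label{eq:claim}
\text{if $B$ is a complex on $V'$ and $(B,U\setminus N(v))$ is admissible, then $\vd(B)\ge k$.}
\end{equation}

We next show that $\vd(\Delta-v)\ge k+1$. The pair $(\Delta-v,U)$ is admissible by (A2). If no vertex of $U$ is isolated in $G'$, the bound follows from \eqref{eq:del}, (A4) and induction. Otherwise, some $u\in U$ has $N(u)=\{v\}$. Put $B=(\Delta-v)/u$. By (A2), the pair $(B,U\setminus\{u\})$ is admissible, and $U\setminus N(v)\subseteq U\setminus\{u\}$. So (A3) and \eqref{eq:claim} give
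\[
\vd(\Delta-v)\ge1+\vd(B)\ge k+1 .
\]

If $v$ is not a vertex of $\Delta$, then $\Delta=\Delta-v$ and we are done. If it is, then $(\Delta/v,U\setminus N(v))$ is admissible by (A2), because $v\notin U$. Thus $\vd(\Delta/v)\ge k$ by \eqref{eq:claim}, and Lemma~\ref{lem:rules}(a) gives $\vd(\Delta)\ge k+1$.
\end{proof}

For edgewise domination we use the known method of deleting the neighbors of one vertex in turn \cite{DS,EN}.

\begin{prop}\label{prop:edge}
Let $(\Delta,U)$ be admissible, and suppose that no vertex of $U$ is isolated in $G$. Let $e(U)$ be the least number of edges of $G$ whose endpoints dominate $U$. Then $\vd(\Delta)\ge e(U)$.
\end{prop}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Choose $u\in U$, with neighbors $v_1,\dots,v_d$, where $d\ge1$. Put
\[
\Delta_0=\Delta,\qquad \Delta_i=\Delta_{i-1}-v_i,\qquad U_i=U\setminus\bigl(N(u)\cup N(v_i)\bigr)\qquad(1\le i\le d).
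\]
Then $u\notin U_i$, and adding the edge $uv_i$ shows that $e(U)\le e(U_i)+1$. Each pair $(\Delta_i,U\setminus N(u))$ is admissible by (A1) and (A2).

Since $U_1\subseteq U\setminus N[u]$, the pair $(\Delta_d/u,U_1)$ is admissible. By (A3) and induction, $\vd(\Delta_d)\ge1+e(U_1)\ge e(U)$.

Suppose that $\vd(\Delta_i)\ge e(U)$ for some $i\ge1$. If $v_i$ is not a vertex of $\Delta_{i-1}$, then $\Delta_{i-1}=\Delta_i$. Otherwise $(\Delta_{i-1}/v_i,U_i)$ is admissible, so $\vd(\Delta_{i-1}/v_i)\ge e(U)-1$ by induction, and Lemma~\ref{lem:rules}(a) applies. In both cases $\vd(\Delta_{i-1})\ge e(U)$. Descending from $i=d$ to $i=1$ completes the proof.
\end{proof}

\begin{thm}\label{thm:general}
If $(\Delta,U)$ is admissible for $G$, then some face $S\in\Delta$ satisfies
\[
|S|+\rho\bigl(G[U\setminus N[S]]\bigr)\le\vd(\Delta).
\]
\end{thm}

\begin{proof}
Keep $G$ fixed and use induction on the number of vertices of $\Delta$. If there are none, then $U=\emptyset$ and $S=\emptyset$ works. Otherwise, we are done if some vertex $v$ of $\Delta$ satisfies one of the following conditions.
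\begin{enumerate}
\item[(i)] $v\notin U$ and $\vd(\Delta)\ge\vd(\Delta-v)$. Then take the face given by induction for $(\Delta-v,U)$.
\item[(ii)] $\vd(\Delta)\ge1+\vd(\Delta/v)$. Then take $S=S'\cup\{v\}$, where $S'$ is the face given by induction for $(\Delta/v,U\setminus N[v])$.
\end{enumerate}
By Lemma~\ref{lem:rules}(a), every vertex of $\Delta$ outside $U$ satisfies (i) or (ii). So we may assume that the vertex set of $\Delta$ is exactly $U$. An isolated vertex of $G[U]$ then satisfies (ii), by (A3). So we may also assume that $G[U]$ has no isolated vertices.

By (A4), the pair $(\Delta,U)$ is admissible for $G[U]$. Theorem~\ref{thm:spectral}, applied to all weightings of $G[U]$, gives $\vd(\Delta)\ge\ell(G[U])$. Proposition~\ref{prop:edge} gives $\vd(\Delta)\ge\eps(G[U])$. Hence $S=\emptyset$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Applying Theorem~\ref{thm:general} to $(\I(G),U)$ for every $U$ gives $\vd(\I(G))\ge\kappa(G)$. Since $\NC(G)=D_V(\I(G))$, Lemma~\ref{lem:dual} gives both statements.
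\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $u\in U$ and $\sigma\in\I(H)$, and suppose that $\sigma\cup\{u\}$ contains an edge $e$ of $H$. Then $u\in e$, so $u$ has a $G$-neighbor in $e\setminus\{u\}\subseteq\sigma$. Hence $(\I(H),U)$ is admissible for $G$. Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:dual}.
\end{proof}

\section{Comparison with the earlier parameters}\label{sec:compare}

In this section $G$ has no isolated vertices.

\begin{lem}\label{lem:stars}
For every $S\subseteq V$ we have $\rho(G)\le|S|+\rho(G[V\setminus N[S]])$.
\end{lem}

\begin{proof}
Let $R=V\setminus N[S]$. We may assume that $G[R]$ has no isolated vertices. Choosing one edge at each vertex of $S$ shows that $\eps(G)\le|S|+\eps(G[R])$.

For $\ell$, we use a standard partition into stars. The set $N[S]$ can be partitioned into at most $|S|$ stars of $G$, not necessarily induced, if single vertices count as stars. Take such a partition with the fewest single vertices. Suppose that $\{x\}$ is a part. The graph $G[N[S]]$ has no isolated vertices, so $x$ has a neighbor $y\in N[S]$. If $y$ is a leaf of a star with at least two leaves, move $y$ to the part of $x$. Otherwise $y$ can be regarded as the center of its star, and we add $x$ to that star. Either move reduces the number of single vertices. Hence every star of the partition has an edge.

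Let $w$ be any weighting. The weighted Laplacian of a star with center $c$ and leaf set $B\ne\emptyset$ has the eigenvalue $w_c+w(B)$. For positive weights, an eigenvector is given by $x_c=w(B)/\sqrt{w_c}$ and $x_b=-\sqrt{w_b}$ for $b\in B$. The general case follows by continuity.

Let $F$ be the spanning subgraph of $G$ formed by these stars and $G[R]$. By \eqref{eq:form}, $L(F,w)\preceq L(G,w)$. The matrix $L(F,w)$ is block diagonal, so with $j=\ell(G[R])$ we get
\[
s_{|S|+j}(G,w)\ge s_{|S|+j}(F,w)\ge w(N[S])+s_j(G[R],w|_R)\ge w(V).
\]
Thus $\ell(G)\le|S|+\ell(G[R])$.
\end{proof}

We recall the definition of $\Gamma$ from \cite{ABM}. A \emph{vector representation} of $G$ is a family of Euclidean vectors $(p_v)_{v\in V}$ whose Gram matrix $Q$ is entrywise nonnegative and has $Q_{uv}\ge1$ for every edge $uv$. Its \emph{value} is $\min\{\alpha(V):\alpha\ge0,\ Q\alpha\ge\one\}$. By linear programming duality, this equals $\max\{w(V):w\ge0,\ Qw\le\one\}$. The number $\Gamma(G)$ is the supremum of these values.

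\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Taking $U=V$ in the definition of $\kappa$ and using Lemma~\ref{lem:stars} gives $\kappa(G)\ge\rho(G)=\max\{\ell(G),\eps(G)\}$.

Next let $U$ be independent. Then $\rho(G[U\setminus N[S]])$ is finite only if $U\subseteq N[S]$. So there is a set $S$ with $|S|\le\kappa(G)$ and $U\subseteq N[S]$. Replace each vertex of $S\cap U$ by one of its neighbors. Since $U$ is independent, the resulting set dominates $U$. Hence $\kappa(G)\ge i\gamma(G)$.

The lower bounds on $\ell$ are known \cite{ABM,Lew}, and we include the short argument. Taking $w=\one$ gives $\ell(G)\ge n/\lambda_{\max}(G)$. If $Q$ is the Gram matrix of a vector representation and $w$ is a weighting with $Qw\le\one$, then
\begin{align*}
x^TL(G,w)x&\le\frac12\sum_{u,v\in V}Q_{uv}\bigl(\sqrt{w_u}\,x_v-\sqrt{w_v}\,x_u\bigr)^2\\
&=\sum_v(Qw)_v\,x_v^2-\Bigl\|\sum_v\sqrt{w_v}\,x_v\,p_v\Bigr\|^2\le\|x\|^2 .
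\end{align*}
So $s_k(G,w)\le k$ for all $k$, and $\ell(G)\ge w(V)$. Hence $\ell(G)\ge\Gamma(G)$.
\end{proof}

For $k,m\ge2$, define a connected graph $G_{k,m}$ as follows. Start with the disjoint union of cliques $C_1,\dots,C_k$, each of size $m$. Add a clique on the new vertex set $T=C_1\times\dots\times C_k$, and join each $t\in T$ to its $k$ coordinates. Finally, add a vertex $z$ adjacent to all of $T\cup C_1$.

\begin{prop}\label{prop:examples}
Let $G=G_{k,m}$ have $n$ vertices. Then $\kappa(G)=k$, and $\NC(G)$ is $d$-collapsible if and only if $d\ge n-k-1$. Moreover,
\[
i\gamma(G)=1,\qquad \eps(G)\le\lceil m/2\rceil,\qquad \ell(G)\le m,
\]
and $\ell(G)=k$ if $m\ge k$.
\end{prop}

The two examples announced in the introduction are $m=2$ and $m=k$.

\begin{proof}
Let $U=C_1\cup\dots\cup C_k$, and let $S$ be independent. The set $S$ contains at most one vertex of $T$, and that vertex has only one neighbor in each $C_i$. The closed neighborhood of any other vertex of $S$ meets only one $C_i$. Since $m\ge2$, the graph $G[U\setminus N[S]]$ has at least $k-|S|$ components. As $\rho\ge\eps$, its $\rho$-value is at least $k-|S|$. Thus $\kappa(G)\ge k$.

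Choose $c_i\in C_i$ for $2\le i\le k$. Then $\{z,c_2,\dots,c_k\}$ is a maximal independent set. On its complement, $\NC(G)$ induces the boundary of a simplex with $n-k$ vertices, which is a sphere of dimension $n-k-2$. So $\NC(G)$ is not $(n-k-2)$-Leray, and hence not $(n-k-2)$-collapsible. Together with Theorem~\ref{thm:main}(a), this proves the first two claims.

An independent set $I$ has at most one vertex in each $C_i$. Choose $t\in T\setminus I$ whose coordinates include all vertices of $I\cap U$. This is possible: if $I$ meets $U$, then any $t$ with such coordinates lies outside $I$, and otherwise we use $|I\cap T|\le1<|T|$. The vertex $t$ dominates $I$, so $i\gamma(G)=1$.

There are $m$ vertices of $T$ whose coordinates cover $U$. They dominate $V$, so $\ell(G)\le m$ by Lemma~\ref{lem:stars}. They are covered by $\lceil m/2\rceil$ edges, so $\eps(G)\le\lceil m/2\rceil$.

Finally, let $w$ be the indicator function of $U$. Then $L(G,w)$ is the direct sum of $k$ copies of the Laplacian of $K_m$ and a diagonal matrix with entry $k$ on $T$ and $m$ at $z$. If $m\ge k$, its largest eigenvalue is $m$, while $w(V)=km$. Hence $k\le\ell(G)\le\kappa(G)=k$.
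\end{proof}

\section{Consequences}\label{sec:conseq}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
A pure vertex decomposable complex of dimension $d$ is shellable. It is therefore $(d-1)$-connected and Cohen--Macaulay over every field \cite[Section 11]{Bj}.

(a) If $G$ has an isolated vertex, then $\I(G)$ is a cone. Otherwise $\vd(\I(G))\ge k+1$ by Theorem~\ref{thm:spectral}. By Lemma~\ref{lem:dual}, the $k$-skeleton of $\I(G)$ is $(k-1)$-connected, and hence so is $\I(G)$.

(b) Let $\mu$ be the eigenvalue in question, and let $G$ be the complement of the given graph. Then $\lambda_{\max}(G)=n-\mu<n/(k+1)$. So $s_{k+1}(G,\one)<n$, and (a) applies.

(c) The quotient is the Stanley--Reisner ring of $\I(G)$. A Stanley--Reisner ring has depth at least $k$ if the $(k-1)$-skeleton of the complex is Cohen--Macaulay of dimension $k-1$ \cite{Sm}. Now apply Theorem~\ref{thm:main}(b) and the Auslander--Buchsbaum formula.
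\end{proof}

\paragraph{Graphs without large induced stars.}
Every upper bound on $\lambda_{\max}$ now gives a collapsibility bound. For example, let $G$ have maximum degree $d$, no isolated vertices, and no induced $K_{1,r}$, where $r\ge2$. Liu and Ning \cite[Theorem 1.1]{LN} proved that $\lambda_{\max}(G)\le(2-2/r)(d+1)$. They deduced that $\tilde H_i(\I(G);\R)=0$ for $i\le q-2$, where
\[
q=\left\lceil\frac{rn}{2(r-1)(d+1)}\right\rceil .
\]
By Theorem~\ref{thm:main}, $\I(G)$ is homotopically $(q-2)$-connected and $\NC(G)$ is $(n-q-1)$-collapsible.

\paragraph{Hypergraphs.}
Let $H$ be a hypergraph in which every vertex shares an edge with another vertex. For $U\in\I(H)$, let $\gamma_U(H)$ be the least size of a set $W\subseteq V\setminus U$ such that each vertex of $U$ shares an edge with a vertex of $W$. Theorem 2.3 of \cite{SSS} states that $\NC(H)$ is $(n-\gamma_U(H)-1)$-collapsible for every such $U$.

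To recover this from Theorem~\ref{thm:hyper}, let $G$ join $u\in U$ to $v\notin U$ whenever they share an edge of $H$. The hypothesis holds because no edge of $H$ lies inside $U$. Since $G[U]$ has no edges, a set $S$ attaining the minimum $k$ satisfies $U\subseteq N_G[S]$. Replacing the vertices of $S\cap U$ by $G$-neighbors shows that $k\ge\gamma_U(H)$.

Taking $U=V$ instead, and using Lemma~\ref{lem:stars}, gives a spectral bound for hypergraphs. If $G$ is any graph on $V$ such that neither $G$ nor any $G[e]$ with $e\in E(H)$ has an isolated vertex, then $\NC(H)$ is $(n-\max\{\ell(G),\eps(G)\}-1)$-collapsible.

\end{document}
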